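\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand\Fun{{\mathbb F_1}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}

\title[Nagata compactification without subtraction]{Completing $\Fun$-geometry: Nagata compactification without subtraction}
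\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Nagata's compactification theorem for monoid schemes: a separated morphism of finite type to a quasi-compact and quasi-separated base is an open immersion followed by a morphism that is proper in the sense of Lorscheid and Ray. The same proof gives the theorem for semiring schemes, including tropical schemes, for band schemes and ordered blue schemes, and for unary schemes over Durov's generalized rings with zero. The theorem of Nagata and Deligne is the special case of rings. We also prove elimination of indeterminacies and Chow's lemma, and show that every proper scheme over $\Q$ has a proper model over Durov's compactification of $\Spec\Z$.
\end{abstract}

\maketitle
\begin{small}\tableofcontents\end{small}

\section*{Introduction}

Proper morphisms owe much of their use in algebraic geometry to Nagata's theorem, which says that every separated morphism of finite type can be completed to a proper one. Completeness is also at the origin of $\Fun$-geometry, whose motivating aim is to treat $\Spec\Z$ as an open part of a complete curve.

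For monoid schemes, the meaning of properness is by now understood. Corti\~nas, Haesemeyer, Walker and Weibel define it by a valuative criterion (\cite{CHWW}). Lorscheid and Ray attach to a monoid scheme its congruence space and show that the existence of valuative lifts amounts to universal closedness of maps between these spaces (\cite{LR}). This leaves the question of whether there are enough proper monoid schemes, that is, whether Nagata's theorem holds over $\Fun$. The same question arises in the other geometries that extend or lie below usual scheme theory.

In this paper we answer it affirmatively, with one proof for all the geometries listed below. Several tools of the classical proofs are missing in this generality.
\begin{itemize}
\item A point of a semiring scheme need not have a residue field.
\item A blow-up need not be surjective, even if it is an isomorphism over a schematically dense open subscheme.
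\item Properness cannot be tested on the valuations that come from a dense open subscheme.
\item Separatedness cannot be tested on valuations at all, even for monoid schemes.
\end{itemize}
Examples are given in the appendix.

\subsection*{Earlier works on compactifications}
Nagata proved his theorem for Noetherian schemes (\cite{Nagata}), and Deligne extended it to quasi-compact and quasi-separated bases (\cite{Conrad}). Our strategy is the valuation-theoretic one of Nagata, in the form given to it by Fujiwara and Kato (\cite{FK}) and Temkin (\cite{Temkin}): add one valuation at a time, and glue after blowing up. Our test objects are modelled on Temkin's semi-valuation rings, and Proposition \ref{prop:open} is the analogue of a consequence of the flattening theorem of Raynaud and Gruson (\cite{RG}). What is new is that these steps can be carried out without the tools listed above, and that one further blow-up produces a scheme that is proper for all valuations.

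Over $\Fun$, the case of fans is Sumihiro's equivariant completion theorem (\cite{Sumihiro}). Soto (\cite{Soto}) and Friedenberg (\cite{Friedenberg}) treat normal toric schemes over valuation rings of rank one. Their results address the normality of the completion, which ours does not. Macpherson studies admissible blow-ups and proper morphisms for monoids and characterizes the latter by a form of Chow's lemma (\cite{Macpherson}). Durov verifies the valuative criterion for projective morphisms of generalized schemes (\cite[Theorem 7.2.13]{Durov}). Takagi constructs universal compactifications as Zariski--Riemann spaces, which are in general not schemes of finite type (\cite{Takagi1,Takagi2}). We know of no earlier compactification theorem for general monoid schemes or semiring schemes.

\subsection*{Monoid schemes}
We abbreviate ``quasi-compact and quasi-separated'' by \emph{qcqs}. An open subscheme is called \emph{dense} if it is schematically dense. The following is part of Corollary \ref{cor:monoid}.

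\begin{thmA}
Let $S$ be a qcqs monoid scheme and $X\to S$ a separated morphism of finite type. Then $X$ is a dense open subscheme of a separated $S$-scheme $\overline X$ of finite type such that every base change of $\overline X\to S$ induces a closed map of congruence spaces.
\end{thmA}

The monoids need not be cancellative, reduced or Noetherian.

\subsection*{Other geometries}
A \emph{theory} is a class of pointed monoids with additional operations over which the multiplication distributes (Definition \ref{def:theory}). Examples are pointed monoids, semirings, rings, and the unary algebras over a generalized ring with zero. Every theory has its schemes.

A \emph{valuation pair} $(V,B)$ consists of a local algebra $B$ and a subalgebra $V$ such that every element of $B$ outside $V$ is a unit whose inverse lies in $V$. A morphism is \emph{proper} if it is separated, of finite type, and has the lifting property with respect to $\Spec B\to\Spec V$ for all valuation pairs. This is the usual notion for rings and the notion of \cite{LR} for monoids (Proposition \ref{prop:comparison}). Our main result is Theorem \ref{thm:nagata}.

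\begin{thmA}
In every theory, a separated morphism of finite type $X\to S$ with $S$ qcqs factors into a dense open immersion $X\to\overline X$ and a proper morphism $\overline X\to S$.
\end{thmA}

Band schemes and ordered blue schemes carry relations in place of operations. The theorem for them follows from the monoid case (Corollary \ref{cor:monoid}).

\subsection*{Blow-ups}
The proof rests on a study of blow-ups with centre outside a given open subscheme $U$, which we call $U$-admissible. The following summarizes Theorem \ref{thm:indeterminacy} and Corollary \ref{cor:chow}.

\begin{thmA}
In any theory, let $Y$ be a qcqs scheme over $S$ and $U$ a quasi-compact open subscheme of $Y$.
\begin{enumerate}
\item Every $S$-morphism from $U$ to a proper $S$-scheme extends to a $U$-admissible blow-up of $Y$.
\item If $S$ and $U$ are affine and $Y$ is proper over $S$, then some $U$-admissible blow-up of $Y$ is a closed subscheme of a projective space over $S$.
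\end{enumerate}
\end{thmA}

\subsection*{Models at the archimedean place}
For every $N\geq2$, Durov constructs a compactification $\widehat{\Spec\Z}{}^{(N)}$ of $\Spec\Z$ by one archimedean point. The following is Corollary \ref{cor:arakelov}. It requires no projective embedding.

\begin{thmA}
Every proper scheme over $\Q$ has a proper model over $\widehat{\Spec\Z}{}^{(N)}$.
\end{thmA}

\subsection*{Content overview}
Section \ref{sec:prelim} sets up the schemes of a theory. Section \ref{sec:proper} introduces valuation pairs and proper morphisms. Section \ref{sec:blowups} treats admissible blow-ups. Section \ref{sec:compactification} proves the compactification theorem, and section \ref{sec:applications} draws the consequences. The appendix explains why three natural shortcuts fail.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theories}
A pointed monoid is a commutative monoid with an absorbing element $0$. Let $\Omega$ be a set of operation symbols of finite positive arities. An \emph{$\Omega$-monoid} is a pointed monoid $A$ with a map $\omega:A^n\to A$ for every $\omega\in\Omega$ of arity $n$, such that
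\begin{equation}\label{eq:distributive}
a\cdot\omega(b_1,\dots,b_n)=\omega(ab_1,\dots,ab_n).
\end{equation}
A \emph{linear term} is an expression $t(x_1,\dots,x_r)$ built from variables, $0$ and the symbols in $\Omega$. The identity \eqref{eq:distributive} holds for all linear terms.

\begin{defn}\label{def:theory}
A \emph{theory} consists of a set $\Omega$ and a set of identities between linear terms. Its \emph{algebras} are the $\Omega$-monoids that satisfy these identities.
\end{defn}

\begin{ex}
Pointed monoids correspond to $\Omega=\emptyset$. Semirings correspond to $\Omega=\{+\}$ and rings to $\Omega=\{+,-\}$, with the usual identities. Tropical schemes (\cite{GG}) are semiring schemes over the tropical semifield. The operations and identities of a generalized ring with zero (\cite{Durov}) form a theory whose algebras are the unary algebras over that generalized ring.
\end{ex}

We fix a theory until the end of section \ref{sec:compactification}. Its algebras form a variety in the sense of universal algebra. So they have limits and colimits, and filtered colimits are computed on the underlying sets. A localization of an algebra is an algebra via $\omega(b_1/s,\dots,b_n/s)=\omega(b_1,\dots,b_n)/s$.

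An \emph{ideal} of $A$ is a subset that contains $0$ and is closed under $\Omega$ and under multiplication by $A$. The ideal $(g_1,\dots,g_n)$ consists of the elements $t(c_1g_{i_1},\dots,c_rg_{i_r})$ with $t$ a linear term and $c_l\in A$. By \eqref{eq:distributive}, the product of the ideals $(g_i)$ and $(h_j)$ is generated by the $g_ih_j$. An ideal is \emph{prime} if its complement is a submonoid. An algebra is \emph{local} if its non-units form an ideal, and a morphism is \emph{local} if it preserves non-units. An element $d$ is \emph{cancellable} if multiplication by $d$ is injective.

\begin{lemma}\label{lem:generator}
Suppose that $(g_1,\dots,g_n)=(d)$ in a local algebra, with $d$ cancellable. Then some $g_k$ is a unit times $d$.
\end{lemma}

\begin{proof}
Write $g_k=dh_k$. Then $d=t(c_1g_{i_1},\dots)=d\cdot t(c_1h_{i_1},\dots)$. So the $h_k$ generate the unit ideal, and one of them is a unit.
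\end{proof}

\subsection{Schemes}
Let $\Spec A$ be the set of prime ideals of $A$, with the basic open subsets $D(f)$. By the formula for products, an ideal that is maximal among those disjoint from a submonoid is prime. Hence $D(f_1),\dots,D(f_n)$ cover $\Spec A$ if and only if the $f_i$ generate the unit ideal. In that case there is, for every $N$, a \emph{partition of unity}
\begin{equation}\label{eq:unity}
1=t(c_1f_{i_1}^N,\dots,c_rf_{i_r}^N).
\end{equation}
Multiplying \eqref{eq:unity} by $a$ shows that $a$ is determined by the elements $af_i^N$, and that $a$ lies in every ideal that contains them. If $a_if_j^N=a_jf_i^N$ for all $i,j$, then $a=t(c_1a_{i_1},\dots,c_ra_{i_r})$ satisfies $af_j^N=a_j$. Thus $D(f)\mapsto A[1/f]$ defines a sheaf with local stalks.

A \emph{scheme} is a space with a sheaf of algebras that is locally of this form. Morphisms are required to be local on stalks. We write $\Gamma U$ for the algebra of sections over $U$. A \emph{closed immersion} is an affine morphism that is surjective on sections over affine opens. An \emph{immersion} is a closed immersion followed by an open immersion. A morphism is \emph{separated} if its diagonal is a closed immersion. It is \emph{of finite type} if it is quasi-compact and locally given by finitely generated algebras.

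The following formal facts have their usual proofs, with \eqref{eq:unity} in place of $1=\sum c_if_i^N$; compare \cite{Durov,GKMX,TV}.
\begin{itemize}
\item Schemes can be glued, fibre products exist, and $\Hom(X,\Spec A)=\Hom(A,\Gamma X)$. If $A$ is local, a morphism $\Spec A\to X$ factors through every open neighbourhood of the image of the closed point.
\item If $X$ is qcqs and $X_f$ is the locus where $f\in\Gamma X$ is invertible, then $\Gamma X_f=(\Gamma X)[1/f]$.
\item Closed immersions, separated morphisms and morphisms of finite type can be recognized on affine coverings, and are stable under composition and base change. If $X$ is separated and of finite type over $S$, then so is every $S$-morphism from $X$ to a separated $S$-scheme.
\item If $X$ is separated over an affine scheme and $U,U'$ are affine opens, then $U\cap U'$ is affine and $\Gamma(U\cap U')$ is generated by $\Gamma U$ and $\Gamma U'$.
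\end{itemize}
The projective space $\PP^n_S$ is glued from $n+1$ affine spaces as usual. It is separated and of finite type over $S$.

\begin{lemma}\label{lem:compact}
Let $(T_i)$ be a directed inverse system of qcqs schemes. Let $F_i\subseteq T_i$ be non-empty closed subsets that the transition maps carry into each other. Then there is a compatible system of points $z_i\in F_i$.
\end{lemma}

\begin{proof}
The prime ideals of $A$ form a closed subset of $\{0,1\}^A$. So the constructible topology of a qcqs scheme is compact Hausdorff. For this topology the $F_i$ are closed and the transition maps are continuous. A directed limit of non-empty compact Hausdorff spaces is non-empty.
\end{proof}

\subsection{Dense open subschemes}
An open subscheme $U$ of $Y$ is \emph{dense} if $\Gamma N\to\Gamma(N\cap U)$ is injective for all open $N\subseteq Y$. In this case, a function on $N$ that is invertible on $N\cap U$ is cancellable.

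A quasi-compact immersion $j:U\to Y$ has a \emph{closure}. This is the closed subscheme of $Y$ given over an affine open $N$ by the image of $\Gamma N\to\Gamma j^{-1}(N)$. It contains $U$ as a dense open subscheme.

\begin{lemma}\label{lem:dense}
Let $U$ be dense and open in $Y$.
\begin{enumerate}
\item If the restriction of $Y\to Z$ to $U$ factors through a closed subscheme of $Z$, then so does $Y\to Z$.
\item Two $S$-morphisms from $Y$ to a separated $S$-scheme that agree on $U$ are equal.
\item If $\varphi:Y\to Z$ is separated and $\varphi|_U$ is an open immersion, then $\varphi^{-1}(\varphi(U))=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed immersion into $Y$ through which $U$ factors is both injective and surjective on sections over affine opens, so it is an isomorphism. This gives (1). Applying (1) to the diagonal gives (2). For (3), let $W=\varphi^{-1}(\varphi(U))$. The $Z$-morphism $W\to\varphi(U)\cong U\subseteq W$ is the identity on $U$, hence on $W$ by (2).
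\end{proof}

\subsection{Ideal sheaves}
A \emph{finite ideal} on $Y$ is a subsheaf $I\subseteq\cO_Y$ that is given on the members of some affine covering by finitely generated ideals and their localizations. By \eqref{eq:unity}, the same then holds on every affine open. We write $D(I)$ for the open subset where $I=\cO_Y$. Products, sums and inverse images $I\cO_T$ of finite ideals are defined by generators.

\begin{lemma}\label{lem:extend}
Let $Y$ be qcqs, $W$ a quasi-compact open subscheme and $I$ a finite ideal on $W$. Then $I$ extends to a finite ideal $I'$ on $Y$ with $D(I')=D(I)$. In particular, $W=D(I')$ for some finite ideal $I'$.
\end{lemma}

\begin{proof}
By induction we may assume $Y=W\cup\Spec A$. Write $W\cap\Spec A=D(f_1)\cup\dots\cup D(f_r)$. For each $k$, choose finitely many elements of $A$ that generate $I$ on $D(f_k)$. After multiplication by a large power of $f_k$, they lie in $(f_k)$ and restrict to sections of $I$ on every $D(f_l)$. The ideal generated by all these elements agrees with $I$ on $W\cap\Spec A$ and is contained in $(f_1,\dots,f_r)$. Glue it to $I$.
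\end{proof}

\section{Proper morphisms}\label{sec:proper}

\subsection{Valuation pairs}

\begin{defn}
A \emph{valuation pair} $(V,B)$ consists of a local algebra $B$ and a subalgebra $V$ such that every $b\in B\setminus V$ is a unit with $b^{-1}\in V$.
\end{defn}

\begin{lemma}\label{lem:pairs}
Let $(V,B)$ be a valuation pair and $\fm$ the maximal ideal of $B$.
\begin{enumerate}
\item The algebra $V$ is local and contains $\fm$. Any two elements of $V\cap B^\times$ are comparable under divisibility in $V$.
\item For $b_1,\dots,b_r\in B$ there is an $a\in V\cap B^\times$ with $ab_i\in V$ for all $i$ and $a^{-1}\in\{1,b_1,\dots,b_r\}$. In particular, $V[b_1,\dots,b_r]=V[1/a]$.
\item If $V\subseteq C\subseteq B$ is an intermediate algebra, then $(V,C)$ is a valuation pair.
\item If $B'\to B$ is a local morphism of local algebras and $V'$ is the inverse image of $V$, then $(V',B')$ is a valuation pair.
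\item Let $B=V[1/a]$, and let $V\to C$ be a morphism such that $a$ is cancellable in $C$. If $\fm$ generates the unit ideal of $C[1/a]$, then it generates the unit ideal of $C$, and $a$ is a unit in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\fm\subseteq V$ and the comparability follow from the definition. Since $a\fm=\fm$ for $a\in B^\times$, every element of $V\cap B^\times$ divides every element of $\fm$ in $V$. Let $b_1,\dots,b_n$ be non-units of $V$. Either all of them lie in $\fm$, and then so does $\omega(b_1,\dots,b_n)$. Or one of them divides all the others, and then it divides $\omega(b_1,\dots,b_n)$. In both cases $\omega(b_1,\dots,b_n)$ is a non-unit of $V$. So $V$ is local.

(2) Among $1$ and the elements $b_i^{-1}$ with $b_i\notin V$, take one that is divisible by all the others.

(3) The algebra $C$ is local by (1), applied to $(C,B)$. An element of $C\setminus V$ has its inverse in $V\subseteq C$.

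(4) An element of $B'\setminus V'$ maps to a unit, so it is a unit, and its inverse maps into $V$.

(5) Write $1=t(e_1m_1,\dots,e_rm_r)$ with $e_l\in C[1/a]$ and $m_l\in\fm$. For large $k$ we have $a^ke_l\in C$, and
\[
e_lm_l=a\cdot(a^ke_l)\cdot(a^{-k-1}m_l),\qquad a^{-k-1}m_l\in\fm .
\]
Both claims follow.
\end{proof}

\subsection{Test diagrams}

\begin{defn}
A \emph{test diagram} for $X\to S$ is a commutative square
\[
\begin{tikzcd}[column sep=50pt]
\Spec B \ar[r,"\eta"] \ar[d] & X \ar[d]\\
\Spec V \ar[r,"\nu"'] \ar[ur,dashed] & S
\end{tikzcd}
\]
where $(V,B)$ is a valuation pair. A \emph{lift} is a dashed arrow that makes both triangles commute. The morphism $X\to S$ is \emph{proper} if it is separated and of finite type and every test diagram has a lift.
\end{defn}

For a separated morphism, lifts are unique. Indeed, the equalizer of two lifts is a closed subscheme of $\Spec V$ through which $\Spec B$ factors, and $V\to B$ is injective.

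\begin{lemma}\label{lem:proper}
Properness is local on the base and stable under composition and base change. Closed immersions and the projections $\PP^n_S\to S$ are proper. An $S$-morphism from a proper $S$-scheme to a separated $S$-scheme is proper.
\end{lemma}

\begin{proof}
The first sentence is formal, since $V$ is local. If $R\to A$ is surjective and $R$ maps into $V$, then so does $A$. This settles closed immersions. A morphism $\Spec B\to\PP^n_S$ has coordinates $(b_0:\dots:b_n)$, one of which is $1$. With $a$ as in Lemma \ref{lem:pairs}(2), the coordinates $(ab_0:\dots:ab_n)$ lie in $V$ and one of them is $1$. They define a lift. The last claim follows from the uniqueness of lifts for the target.
\end{proof}

\subsection{Comparison with the known notions}

\begin{prop}\label{prop:comparison}
For rings, the proper morphisms are the usual ones. For pointed monoids, they are the proper morphisms of \cite{LR}.
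\end{prop}

\begin{proof}
A quasi-compact morphism of usual schemes is universally closed if and only if all test diagrams with $B$ a field have lifts. By \cite[Theorem 6.6]{LR}, a quasi-compact morphism of monoid schemes is universally closed on congruence spaces if and only if all test diagrams with $B$ a pointed group have lifts. So we must show that these diagrams suffice.

Consider any test diagram. Let $k=B/\fm$, which is a field or a pointed group, and let $\overline V$ be the image of $V$ in $k$. Then $(\overline V,k)$ is a valuation pair, and $V$ is the inverse image of $\overline V$. Take a lift $\Spec\overline V\to X$ of the induced diagram. It factors through an affine open $\Spec A$ of $X$ that lies over an affine open $S'$ of $S$. Then $\eta$ factors through $\Spec A$ and $\nu$ factors through $S'$, because this holds for the closed points. The map $A\to B\to k$ lands in $\overline V$, so $A\to B$ lands in $V$. This is the required lift.
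\end{proof}

\section{Admissible blow-ups}\label{sec:blowups}

In this section, $Y$ is a qcqs scheme and $U$ is a quasi-compact open subscheme, which need not be dense.

\subsection{Construction}
A finite ideal $I$ on $Y$ is \emph{admissible}, or \emph{$U$-admissible}, if $U\subseteq D(I)$. A $Y$-scheme $T$ is \emph{$U$-dense} if the inverse image of $U$ is dense in $T$. We say that $I$ is \emph{principal on $T$} if $I\cO_T$ is locally generated by one element. If $I$ is admissible and $T$ is $U$-dense, such a generator is cancellable.

\begin{prop}\label{prop:blowup}
Let $I$ be admissible. Among the $U$-dense $Y$-schemes on which $I$ is principal, there is a final object $Y_I$. The morphism $Y_I\to Y$ is proper and is an isomorphism over $U$.
\end{prop}

\begin{proof}
The universal property is compatible with restriction to open subschemes of $Y$. So we may assume $Y=\Spec A$ and $I=(g_0,\dots,g_n)$. Let $Y_I$ be the closure of the immersion $(g_0:\dots:g_n):U\to\PP^n_Y$. It is proper over $Y$, is $U$-dense, and maps isomorphically over $U$. Its $k$-th chart is the spectrum of the subalgebra
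\[
A[g_0/g_k,\dots,g_n/g_k]\subseteq\Gamma U_{g_k},
\]
in which $g_k$ generates $I$.

Let $I$ be principal on a $U$-dense $T$. By Lemma \ref{lem:generator}, locally on $T$ there is a $k$ with $g_l=g_kh_l$ for all $l$ and $h_k=1$. The morphism $(h_0:\dots:h_n)$ to $\PP^n_Y$ agrees with the given one over $U$, so it factors through $Y_I$ by Lemma \ref{lem:dense}(1). By Lemma \ref{lem:dense}(2), these local morphisms are unique and glue.
\end{proof}

We call $Y_I$ the \emph{$U$-admissible blow-up} of $Y$ in $I$, and regard $U$ as a dense open subscheme of it.

Let $I=(g_k)$ and $J=(h_l)$ be admissible. If $IJ$ is principal on a $U$-dense $T$, then it is locally generated by some $g_kh_l$. Cancelling $h_l$ shows that $g_k$ generates $I$ there, and likewise $h_l$ generates $J$. Hence $Y_{IJ}=(Y_I)_J$. We write $J\geq I$ if $I$ is principal on $Y_J$. This is a directed preorder, and the $Y_I$ form an inverse system.

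\subsection{Limit points}
A \emph{limit point} is a compatible system $y=(y_I)$ of points $y_I\in Y_I$. A \emph{neighbourhood} of $y$ is an affine open neighbourhood $N$ of $y_I$ in some $Y_I$. The neighbourhoods form a directed inverse system, and we set
\[
V_y=\colim_N\Gamma N=\colim_I\cO_{Y_I,y_I},\qquad B_y=\colim_N\Gamma(N\cap U).
\]

\begin{lemma}\label{lem:limit}
The pair $(V_y,B_y)$ is a valuation pair. We have $B_y=V_y[1/a]$, where $a$ is a function on a neighbourhood $N$ of $y$ with $N_a=N\cap U$. The sets $N\cap U$ form a neighbourhood basis of a point $x\in U$, so that $B_y=\cO_{U,x}$.
\end{lemma}

\begin{proof}
Write $V=V_y$ and $B=B_y$. The algebra $V$ is local, and $V\subseteq B$ by density. By Lemma \ref{lem:extend}, there is a finite ideal $I_0$ with $D(I_0)=U$. Let $a$ generate $I_0$ near $y_{I_0}$. For all small neighbourhoods we have $N\cap U=N_a$. So $B=V[1/a]$.

Let $b=g/a^l\in B$ with $g\in V$. Choose an affine open $\Spec A\subseteq Y$ that contains the image of $y$. Up to a unit of $V$, the element $g$ comes from a chart $A[g_0/g_k,\dots,g_n/g_k]$ of some $Y_I$. So there are $u\in A$ and $m\geq0$ such that $u$ and $g_k^mg$ differ by a unit of $V$. The ideal $J=(u)+I^mI_0^l$ of $A$ is the unit ideal on $U\cap\Spec A$. Glue it to the unit ideal on $U$ and extend it to an admissible ideal on $Y$ by Lemma \ref{lem:extend}. Since $J$ is principal on $Y_J$, the ideal
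\[
JV=(g_k^mg,\ g_k^ma^l)
\]
is generated by a cancellable element. Apply Lemma \ref{lem:generator} and cancel $g_k^m$. We find that $a^l$ divides $g$ or $g$ divides $a^l$ in $V$. Thus $b\in V$, or $b$ is a unit with $b^{-1}\in V$.

Next, $B$ is local. This is clear if $a$ is a unit of $V$. Otherwise $\bigcap_ka^kV$ is a proper ideal of $B$. If $b$ lies outside it, then $b/a^k\notin V$ for some $k$, and $b$ is a unit by the previous paragraph.

Let $x$ be the image of the closed point under $\Spec B\to U$. It lies in every $N\cap U$. If $N$ is small and $h\in\Gamma(N\cap U)$ is invertible at $x$, then $h$ is a unit in $B$. So it is a unit on some smaller $N'\cap U$, which means $N'\cap U\subseteq D(h)$. This proves the last claim.
\end{proof}

\subsection{From birational morphisms to open immersions}

\begin{prop}\label{prop:open}
Let $\varphi:Z\to Y$ be separated, of finite type, and an isomorphism over $U$. Then there is an admissible ideal $I$ on $Y$ such that the induced morphism $\varphi_I:Z_I\to Y_I$ is an open immersion.
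\end{prop}

Here $Z_I$ is the $U$-admissible blow-up of $Z$ in $I\cO_Z$.

\begin{proof}
Let $G_I\subseteq Y_I$ be the largest open subset over which $\varphi_I$ is an isomorphism, and let $F_I=Z_I\setminus\varphi_I^{-1}(G_I)$. For $J\geq I$ we have $Y_J=(Y_I)_J$ and $Z_J=(Z_I)_J$, so $F_J$ maps into $F_I$. We must show that some $F_I$ is empty.

Suppose not. Lemma \ref{lem:compact} gives compatible points $z_I\in F_I$. Their images form a limit point $y$. Let $V$, $B=V[1/a]=\cO_{U,x}$ be as in Lemma \ref{lem:limit}, and let $V'=\colim\cO_{Z_I,z_I}$. The morphism $V\to V'$ is local, and $a$ is cancellable in $V'$ because $U$ is dense in every $Z_I$. The restriction of $\Spec V'\to Z$ to $\Spec V'[1/a]$ is the composite
\begin{equation}\label{eq:composite}
\Spec V'[1/a]\longrightarrow\Spec B\longrightarrow U\subseteq Z.
\end{equation}
Choose an affine open $\Spec C\subseteq Z$ that contains the image of $\Spec V'$ and lies over an affine open $\Spec A\subseteq Y$.

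We claim that $x\in\Spec C$. Since $V\to V'$ is local, the maximal ideal $\fm$ of $B$ does not generate the unit ideal of $V'$. By Lemma \ref{lem:pairs}(5), it does not generate the unit ideal of $V'[1/a]$ either. So some prime ideal of $V'[1/a]$ lies over $\fm$, and \eqref{eq:composite} maps it to $x$. This proves the claim.

Next we claim that $C\to B=\cO_{U,x}$ lands in $V$. Suppose that $c\in C$ has image $b\notin V$. Then $b^{-1}$ is a non-unit of $V$. By \eqref{eq:composite}, we have $b^{-1}c=1$ in $V'[1/a]$, hence in $V'$. This contradicts the fact that $V\to V'$ is local.

Now $C$ is finitely generated over $A$. By Lemma \ref{lem:limit}, there is a neighbourhood $N\subseteq Y_I$ of $y$ over $\Spec A$ such that $N\cap U\subseteq\Spec C$ and $C\to\Gamma(N\cap U)$ lands in $\Gamma N$. This gives a $Y$-morphism $N\to Z$ that extends the inclusion of $N\cap U$. It lifts to $s:N\to Z_I$. By Lemma \ref{lem:dense}(2), $\varphi_I\circ s$ is the identity of $N$ and $s\circ\varphi_I$ is the identity of $\varphi_I^{-1}(N)$. So $y_I\in G_I$, which contradicts $z_I\in F_I$.
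\end{proof}

\subsection{Elimination of indeterminacies}

\begin{thm}\label{thm:indeterminacy}
Let $Y$ be a scheme over $S$, and let $g_\lambda:U\to Z_\lambda$ be a family of $S$-morphisms to separated $S$-schemes of finite type. Assume that every test diagram for $U\to Y$ induces, for some $\lambda$, a test diagram for $Z_\lambda\to S$ that has a lift. Then some $Y_I$ is covered by finitely many open subschemes containing $U$, to each of which one of the $g_\lambda$ extends as an $S$-morphism.

In particular, an $S$-morphism from $U$ to a proper $S$-scheme extends to some $Y_I$.
\end{thm}

\begin{proof}
Let $T_\lambda$ be the closure of the graph of $g_\lambda$ in $Y\times_SZ_\lambda$. The morphism $T_\lambda\to Y$ is separated, of finite type, and an isomorphism over $U$. By Proposition \ref{prop:open}, there is an $I_\lambda$ such that $W_\lambda=(T_\lambda)_{I_\lambda}$ is an open subscheme of $Y_{I_\lambda}$. It contains $U$, and $g_\lambda$ extends to it.

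Let $y$ be a limit point. By Lemma \ref{lem:limit} it defines a test diagram for $U\to Y$. The assumption gives a morphism $\Spec V_y\to Y\times_SZ_\lambda$ for some $\lambda$. This lifts to $W_\lambda$, which is proper over $Y\times_SZ_\lambda$. By the uniqueness of lifts for $Y_{I_\lambda}\to Y$, the result is the canonical morphism $\Spec V_y\to Y_{I_\lambda}$. So $y_{I_\lambda}\in W_\lambda$.

Consider the directed set of pairs $(E,I)$, where $E$ is a finite set of indices and $I\geq I_\lambda$ for all $\lambda\in E$. Let $F_{E,I}\subseteq Y_I$ be the complement of the inverse images of the $W_\lambda$ with $\lambda\in E$. A compatible system of points in the $F_{E,I}$ would be a limit point that avoids all $W_\lambda$. By Lemma \ref{lem:compact}, some $F_{E,I}$ is therefore empty.
\end{proof}

\begin{cor}[Chow's lemma]\label{cor:chow}
Let $Y$ be proper over an affine scheme $S$, and assume that $U$ admits an immersion into $\PP^n_S$. Then some $Y_J$ is a closed subscheme of a projective space over $S$.
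\end{cor}

\begin{proof}
Let $P$ be the closure of $U$ in $\PP^n_S$. By Theorem \ref{thm:indeterminacy}, the identity of $U$ extends to a morphism $P_I\to Y$, and then to a morphism $Y_J\to P_I$. The universal property gives morphisms in both directions between $Y_J$ and $(P_I)_J$. They are mutually inverse by Lemma \ref{lem:dense}(2).

It remains to see that an admissible blow-up $P_I$ of a closed subscheme $P\subseteq\PP^n_S$ is again projective. Let $g$ be one of finitely many generators of $I$ on the chart $x_k\neq0$. For large $d$, the function $g\cdot(x_k/x_l)^d$ extends to a section of $I$ on the chart $x_l\neq0$, for every $l$. After enlarging $d$, these extensions differ on overlaps by the factors $(x_l/x_{l'})^d$. Do this for all $k$ and $g$ with the same $d$. We obtain $m+1$ families of sections that generate $I$ on every chart and define a single morphism $U\to\PP^m_S$. By construction, $P_I$ is the closure of $U$ in $P\times_S\PP^m_S$. The Segre embedding finishes the proof.
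\end{proof}

\section{Compactification}\label{sec:compactification}

Let $S$ be qcqs and $X\to S$ separated and of finite type. A \emph{partial compactification} is a separated $S$-scheme $Y$ of finite type that contains $X$ as a dense open subscheme. It \emph{absorbs} a test diagram for $X\to S$ if the induced test diagram for $Y\to S$ has a lift.

\subsection{Absorbing one test diagram}

\begin{prop}\label{prop:one}
Every test diagram for $X\to S$ is absorbed by some partial compactification.
\end{prop}

\begin{proof}
Let the diagram be given by $(V,B)$, $\eta$ and $\nu$. Choose an affine open $\Spec R\subseteq S$ through which $\nu$ factors. Cover its inverse image in $X$ by finitely many affine opens $U_j=\Spec A_j$. Let $x$ be the image of the closed point under $\eta$.

\smallskip\noindent\emph{Step 1. We may assume that $B=\cO_{X,x}$, and that $V$ and $A_j$ generate $B$ whenever $x\in U_j$.}

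For $x\in U_j$, the subalgebra $VA_j\subseteq B$ generated by $V$ and the image of $A_j$ has the form $V[1/a_j]$, by Lemma \ref{lem:pairs}(2). These subalgebras are totally ordered by inclusion. Let $C=VA_1$, say, be the smallest. The pair $(V,C)$ and the morphism $\Spec C\to U_1$ form a test diagram, whose lifts are lifts of the given one. If $\Spec C$ maps into $U_j$, then $x\in U_j$ and $VA_j\subseteq C$, so $VA_j=C$ by minimality. Replacing $B$ by $C$, and $x$ accordingly, we obtain the second condition.

Now let $V'$ be the inverse image of $V$ in $\cO_{X,x}$. It receives $R$. By Lemma \ref{lem:pairs}(4), the pair $(V',\cO_{X,x})$ defines a test diagram, and it suffices to absorb this one. For $x\in U_j$, write $V'A_j=V'[1/a']$. Then $V[1/a']\supseteq VA_j=B$. So for $b\in\cO_{X,x}$, some $a'^kb$ maps into $V$ and thus lies in $V'$. Hence $V'A_j=\cO_{X,x}$, and the second condition is preserved.

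From now on, $x\in U_1$ and $B=\cO_{X,x}=V[1/a]$.

\smallskip\noindent\emph{Step 2. On every chart, $1/a$ is generated by $V$ and $A_j$.}

Let $E_j=\colim\Gamma(U\cap U_j)$, where $U$ runs through the affine open neighbourhoods of $x$ in $U_1$. Let $C_j\subseteq E_j$ be the subalgebra generated by the images of $V$ and $A_j$. We claim that $1/a\in C_j$.

Since $X\to S$ is separated, $U\cap U_j$ is affine and its sections are generated by $\Gamma U$ and $A_j$. So $E_j$ is generated by $B$ and $A_j$, that is, $E_j=C_j[1/a]$. If $x\in U_j$, then $C_j=B$ by Step 1. If $x\notin U_j$, then no prime ideal of $E_j$ lies over the maximal ideal $\fm$ of $B$, since it would map to the point $x$ inside $U_1\cap U_j$. So $\fm$ generates the unit ideal of $E_j$, and the claim follows from Lemma \ref{lem:pairs}(5).

\smallskip\noindent\emph{Step 3. Construction of $Y$.}

By Step 2, there is a finite subset $\Sigma\subseteq V$ containing $a$ such that, in every $E_j$, the element $1/a$ equals an expression in $\Sigma$ and $A_j$. Choose $U$ so small that the elements of $\Sigma$ are functions on $U$, that $a$ is invertible on $U$, and that these equalities hold in $\Gamma(U\cap U_j)$.

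Let $b_1,\dots,b_r$ generate $\Gamma U$ over $R$, and choose $k$ such that the germs of all $a^kb_l$ lie in $V$. Let $A\subseteq\Gamma U$ be the subalgebra generated by $R$, $\Sigma$ and the $a^kb_l$. Then $A[1/a]=\Gamma U$, and $A$ maps into $V$. The subalgebra of $\Gamma(U\cap U_j)$ generated by $A$ and $A_j$ contains $1/a$, hence $\Gamma U$, and is therefore all of $\Gamma(U\cap U_j)$.

Glue $X$ and $\Spec A$ along $U=D(a)$. The resulting scheme $Y$ is of finite type over $S$ and contains $X$ as a dense open subscheme. The product $Y\times_SY$ is covered by $X\times_SX$, by $\Spec A\times_S\Spec A$, and by the $U_j\times_S\Spec A$ and their transposes. Over $U_j\times_S\Spec A$, the diagonal is the morphism from $U\cap U_j$, which is a closed immersion by the previous paragraph. It is also a closed immersion over the first two opens. So $Y$ is separated. Finally, $A\to V$ defines the required lift.
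\end{proof}

\subsection{Gluing partial compactifications}

\begin{prop}\label{prop:glue}
Given partial compactifications $Y_1$ and $Y_2$, there is a partial compactification that absorbs every test diagram absorbed by $Y_1$ or $Y_2$.
\end{prop}

\begin{proof}
All blow-ups in this proof are $X$-admissible. Let $Z$ be the closure of $X$ in $Y_1\times_SY_2$. By Lemma \ref{lem:dense}(3), both projections $Z\to Y_k$ are isomorphisms over $X$. By Proposition \ref{prop:open}, there are admissible ideals $I_k$ on $Y_k$ such that $Z_{I_k}\to(Y_k)_{I_k}$ is an open immersion. Let $Z'$ be the blow-up of $Z$ in $I_1\cO_Z\cdot I_2\cO_Z$.

By Lemma \ref{lem:extend}, the inverse image of $I_2$ on $Z_{I_1}$ extends to an admissible ideal on $(Y_1)_{I_1}$. Let $Y_1'$ be the blow-up in this ideal. It contains $Z'$ as an open subscheme. Define $Y_2'$ symmetrically, and glue $Y_1'$ and $Y_2'$ along $Z'$ to a scheme $Y$. This scheme is of finite type over $S$, and $X$ is dense in it. Since $Y_k'\to Y_k$ is proper and is an isomorphism over $X$, a lift to $Y_k$ gives a lift to $Y$.

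To see that $Y$ is separated, we must show that the quasi-compact immersion $Z'\to Y_1'\times_SY_2'$ is a closed immersion. Let $T$ be its closure. Then $X$ is dense in $T$, so $T\to Y_1\times_SY_2$ factors through $Z$. Both $I_1$ and $I_2$ are principal on $T$, which gives a morphism $T\to Z'$. The composite $T\to Z'\subseteq T$ is the identity on $X$, hence on $T$. So $Z'=T$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:nagata}
Let $S$ be qcqs and $X\to S$ separated and of finite type. Then $X$ is a dense open subscheme of a proper $S$-scheme $\overline X$.
\end{thm}

\begin{proof}
Cover $X$ by affine opens $U_1,\dots,U_r$, each of which lies over an affine open of $S$. Each $U_i$ has a quasi-compact immersion into some $\PP^n_S$. Its closure $Q_i$ is proper over $S$.

\smallskip\noindent\emph{Step 1. There is a partial compactification $Y$ that absorbs all test diagrams.}

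The partial compactifications form a set up to isomorphism. By Proposition \ref{prop:one}, Theorem \ref{thm:indeterminacy} applies to $U_i\subseteq Q_i$ and the inclusions of $U_i$ into all of them. So some $U_i$-admissible blow-up of $Q_i$ is covered by finitely many opens, each of which maps to a partial compactification. This blow-up is proper over $S$. Hence every test diagram for which $\eta$ factors through $U_i$ is absorbed by one of finitely many partial compactifications. Every $\eta$ factors through some $U_i$, so Proposition \ref{prop:glue} yields $Y$.

In the case of rings, $Y$ is proper and the proof would end here. In general, a scheme with this property need not be proper; see Example \ref{ex:dense}.

\smallskip\noindent\emph{Step 2. Proper schemes that map to $Y$.}

Apply Theorem \ref{thm:indeterminacy} to the single morphism $U_i\to Y$. It extends to a $U_i$-admissible blow-up $P_i$ of $Q_i$. The scheme $P_i$ is proper over $S$, hence over $Y$.

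Now apply Theorem \ref{thm:indeterminacy} over the base $Y$, to $U_i\subseteq Y$ and the $Y$-morphism $U_i\to P_i$. We obtain a finite ideal $J_i$ on $Y$ with $U_i\subseteq D(J_i)$ and a $Y$-morphism
\[
Y_{J_i}\longrightarrow P_i,
\]
where $Y_{J_i}$ is the $U_i$-admissible blow-up. After multiplying $J_i$ by an ideal from Lemma \ref{lem:extend}, we may assume $D(J_i)=U_i$.

\smallskip\noindent\emph{Step 3. The last blow-up.}

Let $J=J_1+\dots+J_r$. Then $D(J)=X$. Let $\overline X$ be the $X$-admissible blow-up of $Y$ in $J$. It is separated and of finite type over $S$, and $X$ is dense in it.

Let $W_i\subseteq\overline X$ be the largest open subset on which $J_i\cO_{\overline X}=J\cO_{\overline X}$. By Lemma \ref{lem:generator}, the ideal $J\cO_{\overline X}$ is locally generated by a section of some $J_i$. So the $W_i$ cover $\overline X$. The ideal $J_i$ is principal on $W_i$. Moreover, $W_i\cap X=U_i$, so $U_i$ is dense in $W_i$. By Proposition \ref{prop:blowup}, there are $Y$-morphisms
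\[
W_i\longrightarrow Y_{J_i}\longrightarrow P_i .
\]

Consider any test diagram for $\overline X\to S$. The morphism $\Spec B\to\overline X$ factors through some $W_i$, and so gives a test diagram for $P_i\to S$. This diagram has a lift. Composing with $P_i\to Y$ gives an $S$-morphism $\Spec V\to Y$ that extends $\Spec B\to\overline X\to Y$. Since $\overline X\to Y$ is proper, it lifts to $\overline X$. Thus $\overline X\to S$ is proper.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Monoid schemes, band schemes and ordered blue schemes}
A band (\cite{BJL}) or an ordered blueprint (\cite{BL}) is a pointed monoid with a set of additive relations. These are null sums in the first case and inequalities between sums in the second. With the conventions of these two papers, the spectrum is the spectrum of the underlying monoid. A relation holds after inverting $h$ if and only if its product with some power of $h$ holds before.

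A band scheme or ordered blue scheme thus has an underlying monoid scheme. We call a morphism separated, of finite type or proper if the underlying morphism of monoid schemes is so.

\begin{cor}\label{cor:monoid}
Let $X\to S$ be a separated morphism of finite type of monoid schemes, band schemes or ordered blue schemes, with $S$ qcqs. Then $X$ is a dense open subscheme of a proper $S$-scheme $\overline X$ of the same kind. On the underlying monoid schemes, every base change of $\overline X\to S$ induces a closed map of congruence spaces.
\end{cor}

\begin{proof}
For monoid schemes, combine Theorem \ref{thm:nagata} and Proposition \ref{prop:comparison}. In the other two cases, let $\overline X$ compactify the underlying monoid scheme. For an affine open $N\subseteq\overline X$, cover $N\cap X$ by finitely many affine opens $U_l$. Then $\Gamma N$ embeds into $\prod\Gamma U_l$. Endow it with the relations that hold in every $\Gamma U_l$. This makes it an ordered blueprint, or a band, since in the latter case it receives $-1$ from $S$.

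The definition does not depend on the covering. It commutes with localization because the covering is finite. It restricts to the given structure on $X$, and the relations of $S$ hold on $\overline X$ because they hold on $X$.
\end{proof}

\subsection{Models over the compactification of $\Spec\Z$}
Fix $N\geq2$ and let $R=\Z[1/N]$. Consider the theory whose operations are the sums $\sum\lambda_ix_i$ with $\lambda_i\in R$ and $\sum|\lambda_i|\leq1$, and whose identities are those that hold in $R$. Its initial algebra is $D=R\cap[-1,1]$.

An algebra in which $1/N$ is invertible is the same as a usual $R$-algebra, with addition $x+y=(1/N)^{-1}(x/N+y/N)$. So the schemes over the open subscheme $\Spec R\subseteq\Spec D$ are the usual $R$-schemes. Durov's $\widehat{\Spec\Z}{}^{(N)}$ is obtained by gluing $\Spec\Z$ and $\Spec D$ along $\Spec R$ (\cite[Chapter 7]{Durov}). By a \emph{proper model} we mean a scheme glued from a proper scheme over $\Spec\Z$ and a proper scheme over $\Spec D$ along an isomorphism over $\Spec R$.

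\begin{cor}\label{cor:arakelov}
Every proper scheme over $\Z$ extends to a proper model over $\widehat{\Spec\Z}{}^{(N)}$. Every proper scheme over $\Q$ is the generic fibre of such a model.
\end{cor}

\begin{proof}
Let $X$ be proper over $\Z$. Then $X_R\to\Spec D$ is separated and of finite type, so Theorem \ref{thm:nagata} gives a compactification $\overline X$. Its restriction to $\Spec R$ is a usual separated $R$-scheme that contains the proper scheme $X_R$ as a dense open subscheme. This restriction therefore equals $X_R$, and we can glue $X$ to $\overline X$.

A proper scheme over $\Q$ spreads out to a proper scheme over some $\Z[1/M]$. By the same argument, in the theory of rings, the latter extends to a proper scheme over $\Z$.
\end{proof}

\appendix

\section{Three shortcuts, and why they fail}

\subsection{Congruence spaces of semirings}
One might hope to define proper morphisms of semiring schemes through congruence spaces, as for monoids. This would exclude projective morphisms.

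\begin{ex}
The semiring scheme $\Spec\Z$ is the closed subscheme of $\PP^1_\N$ given by $x_0+x_1=0$. Call a congruence prime if its quotient is non-zero and all its non-zero elements are cancellable. The trivial congruence of $\N$ is the pullback of a prime congruence of $\Z$. It specializes to the congruence generated by $1+1=1$, which is prime but is not such a pullback. So the map between the congruence spaces is not closed.
\end{ex}

\subsection{Testing on a dense open subscheme}
The next example shows why the proof of Theorem \ref{thm:nagata} cannot stop after Step 1.

\begin{ex}\label{ex:dense}
Let $P$ be the closure of $U=\Spec\Z[t^{\pm1}]$ in $\PP^2_\N$, embedded by $(1:t:-t)$. Its charts are $\Spec\Z[1/t]$ and $\Spec A$, where $A=\N+t\Z[t]$. The ideal $\fm=\{f\in A\mid f(0)\neq1\}$ is a closed point of $P$. It has no residue field, since a quotient of $A$ in which $2=3=0$ is trivial. Its complement in $\Spec A$ is $D(t)\cup D(2)\cup D(3)$. So $P'=P\setminus\{\fm\}$ is separated and of finite type over $\N$, and $U$ is dense in it.

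The blow-up of $P$ in the ideal $(t,-t)$ of $A$ is $\PP^1_\Z$. It misses $\fm$, because $2$ and $3$ generate the unit ideal of $\Z$. As $\PP^1_\Z$ is proper over $\N$, the scheme $P'$ absorbs all test diagrams for $U$.

Yet $P'$ is not proper. Take $B=\Q_{\geq0}$, $V=\{0\}\cup\Q_{\geq1}$ and the morphism $A\to B$ given by $f\mapsto f(0)$. This is a test diagram for $P'$, and its only lift to $P$ sends the closed point to $\fm$.
\end{ex}

\subsection{A valuative criterion for separatedness}
In Propositions \ref{prop:one} and \ref{prop:glue} we verified directly that the diagonal is a closed immersion. Uniqueness of lifts would not have been enough.

\begin{ex}
Let $A=\{0,1,e,f\}$ be the pointed monoid with $e^2=e$, $f^2=f$ and $ef=0$. The open subscheme $U=D(e)\cup D(f)$ of $\Spec A$ is discrete with two points. It is not affine, since an affine monoid scheme has only one closed point. Let $X$ be obtained by gluing two copies of $\Spec A$ along $U$. Then $X$ is quasi-separated and of finite type over $\Fun$, but its diagonal is not affine. So $X$ is not separated.

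On the other hand, a morphism from $A$ to a valuation monoid takes values in $\{0,1\}$. Hence every test diagram with $B$ a pointed group has exactly one lift. Moreover, the congruence space of $X\times X$ is finite and discrete, because its charts are generated by finitely many idempotents. So the image of the diagonal is closed in it.
\end{ex}

Thus the topological and valuative characterizations of separatedness in \cite[Theorems C and D]{LR}, as stated in the version cited, require an additional hypothesis. The criterion for universal closedness that we use in Proposition \ref{prop:comparison} is not affected by this example.

\end{document}
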